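# Upper Limits on $D_{(s)}^+\to\eta^{(\prime)}l^+\nu$ Decays in $W'$ and Scalar Leptoquark Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fits in a $W'$ model and a scalar leptoquark model have been reported to raise the branching fractions of $D_{(s)}^+\to\eta^{(\prime)}l^+\nu$ by 3–14%, towards their measured values. We determine how large this enhancement can be when the couplings are arbitrary complex flavour matrices respecting $SU(2)_L$. An exact sum rule shows that the scalar and tensor couplings of a leptoquark can pass at most 2.5% of a relative excess in the purely leptonic decay on to the semileptonic one. The vector coupling is bounded in closed form, mainly by dineutrino decays and meson mixing. For a left-handed $W'$, or any one scalar leptoquark, of mass at least 1 TeV, none of the eight branching fractions can be raised by more than 0.7%. The limits do not depend on the normalization of the $\eta^{(\prime)}$ form factors. They are at least two to three times stronger than those implied by Drell–Yan limits on the same operators.

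## 1. Introduction

The standard model (SM) leaves the pattern of quark and lepton flavour unexplained, and precise measurements of weak decays are a sensitive way to look for new physics (NP). The tensions in $b\to c\tau\bar\nu$ decays have drawn attention to $W'$ bosons and leptoquarks (LQ). The same particles can mediate $c\to(s,d)l^+\nu$ transitions, where BESIII has reached high precision.

Mahata et al. [1] observed that the measured $D_{(s)}^+\to\eta^{(\prime)}l^+\nu$ branching fractions exceed SM estimates based on light-cone sum rules (LCSR). They fitted $W'$ and scalar LQ couplings to charm data, separately for each of the four quark-level transitions. With the enhancements shown in Table 1, the LQ model came within about $1\sigma$ of most measurements.

Table 1. Branching fractions compiled in Ref. [1] and the enhancements obtained there.

| Decay | SM | Experiment | $W'$ fit | LQ fit |
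|---|---|---|---|---|
| $D_s^+\to\eta\mu^+\nu$ ($10^{-2}$) | $1.52\pm0.31$ | $2.215\pm0.073$ | 6% | 14% |
| $D_s^+\to\eta'\mu^+\nu$ ($10^{-3}$) | $5.64\pm1.10$ | $8.01\pm0.63$ | 6% | 14% |
| $D_s^+\to\eta e^+\nu$ ($10^{-2}$) | $1.55\pm0.33$ | $2.29\pm0.19$ | 3% | 5% |
| $D_s^+\to\eta' e^+\nu$ ($10^{-3}$) | $5.91\pm1.26$ | $7.4\pm1.4$ | 3% | 5% |
| $D^+\to\eta\mu^+\nu$ ($10^{-3}$) | $0.75\pm0.15$ | $1.04\pm0.11$ | 9% | 11% |
| $D^+\to\eta'\mu^+\nu$ ($10^{-4}$) | $1.06\pm0.20$ | – | 8% | 9% |
| $D^+\to\eta e^+\nu$ ($10^{-3}$) | $0.76\pm0.16$ | $1.11\pm0.07$ | 9% | 14% |
| $D^+\to\eta' e^+\nu$ ($10^{-4}$) | $1.12\pm0.24$ | $2.0\pm0.4$ | 8% | 13% |

The form factors have since been recalculated [2–4]. Ref. [4] reproduces the $D_s^+$ data within the SM, with an uncertainty near 10%. The effective couplings have been constrained by other charm decays [5–8] and by Drell–Yan tails [8, 9], and sum rules among $c\to d$ modes have been studied [10]. The tightest limits we know on the left-handed vector coupling still allow rate enhancements of 1.2–2.4% [9].

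Gauge invariance gives further information. Leurer [11] used $K^0$ and $D^0$ mixing to bound LQ couplings, and Blum et al. [12] showed in general that the two sectors cannot be evaded together. Doršner et al. [13] used kaon, tau and rare charm decays against LQ explanations of the former $f_{D_s}$ puzzle. $SU(2)_L$ relations for charm operators appear in Ref. [9]. Allwicher et al. [14] recently applied $D^0$ mixing and kaon constraints to a singlet LQ with up- or down-aligned couplings.

We build on these ideas to obtain two results which, to our knowledge, are new. The first is a sum rule between semileptonic and leptonic rates, with bounded weights, that controls scalar and tensor couplings of any size and phase. The second is a set of upper limits on the eight rates that needs no assumption about flavour alignment.

The sum rule is derived in sec. 2, and the vector couplings of the NP models are bounded in sec. 3. Sec. 4 gives the limits and compares them with earlier work. Sec. 5 summarizes.

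## 2. Theoretical Framework

We take left-handed neutrinos only. The models of sec. 3 generate

$$\mathcal L_{eff}=-\frac{2}{v^2}V_{cq}^*\sum_\alpha\Big[G_\alpha(\bar q\gamma^\mu P_Lc)(\bar\nu_\alpha\gamma_\mu P_Ll)+S_\alpha(\bar qP_Rc)(\bar\nu_\alpha P_Rl)+T_\alpha(\bar q\sigma^{\mu\nu}P_Rc)(\bar\nu_\alpha\sigma_{\mu\nu}P_Rl)\Big]+h.c.,\tag{1}$$

where $q=d,s$ and $2/v^2=4G_F/\sqrt2$. The neutrino flavour $\alpha$ is not observed, so $G,S,T$ are complex three-component vectors, with Euclidean norm $\|\cdot\|$. We write $G=e_l+C_V$, where $(e_l)_\alpha=\delta_{\alpha l}$. The SM rate always means the rate for $C_V=S=T=0$, with the same $G_F$, unitary CKM matrix and hadronic matrix elements.

In these models either $S=T=0$, or $S=\pm4T$ at the NP scale. Running from 1 TeV to 2 GeV gives $S\to2.1S-0.3T$ and $T\to0.8T$ [9]. Hence $|T/S|<0.1$ at 2 GeV, and the ratio is smaller for a heavier mediator. We work at 2 GeV and use only

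$$T=-\tau S,\qquad \tau\ \text{real},\qquad|\tau|\le1/8.\tag{2}$$

Let $D$ stand for $D^+$ or $D_s^+$, let $P=\eta,\eta'$, and let $f_+,f_0,f_T$ be the form factors as defined in Ref. [1]. We set

$$M_\pm=m_D\pm m_P,\quad \Delta=M_+M_-,\quad\lambda=(M_+^2-q^2)(M_-^2-q^2),\quad x=\frac{m_l^2}{q^2},\quad u=\frac{q^2}{M_-^2},$$

$$\chi=\frac{m_D^2}{m_l(m_c+m_q)},\quad \bar m^2=m_D^2\frac{m_c-m_q}{m_c+m_q},\quad z=\frac{q^2}{\bar m^2},\quad\kappa=\frac{4\tau(m_c-m_q)}{M_+}\frac{f_T}{f_+}.\tag{3}$$

The standard helicity amplitudes [5, 15] then give

$$R\equiv\frac{\mathcal B(D\to l^+\nu)}{\mathcal B(D\to l^+\nu)_{SM}}=\|G-\chi S\|^2,\tag{4}$$

$$\frac{d\Gamma(D\to Pl^+\nu)}{dq^2}=\frac{G_F^2|V_{cq}|^2}{192\pi^3m_D^3}\sqrt\lambda\,(1-x)^2\sum_{k=1}^3W_k\,\|G-z_k\chi S\|^2,\tag{5}$$

with

$$(W_1,W_2,W_3)=\Big(\lambda f_+^2,\ \tfrac12x\lambda f_+^2,\ \tfrac32x\Delta^2f_0^2\Big),\qquad(z_1,z_2,z_3)=(\kappa xz,\ \kappa z,\ z).\tag{6}$$

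It matters that $S$ has the same sign in Eq. (4) and in the $k=3$ term of Eq. (5). This follows from

$$\partial_\mu(\bar q\gamma^\mu P_Lc)=-i(m_c\,\bar qP_Rc-m_q\,\bar qP_Lc).$$

The spin-zero part of the SM amplitude therefore contains the same operator $\bar qP_Rc$ as the $S$ term. The $m_q$ term only replaces $m_c$ by $m_c+m_q$ in the leptonic decay and by $m_c-m_q$ in the semileptonic one. The sign of $\kappa$ will play no role.

For every real $z_k$,

$$\|G-z_k\chi S\|^2=(1-z_k)\|G\|^2+z_k\|G-\chi S\|^2-z_k(1-z_k)\chi^2\|S\|^2 .\tag{7}$$

Inserting this in Eq. (5) gives the exact sum rule

$$\frac{\mathcal B}{\mathcal B_{SM}}=(1-w)\|G\|^2+wR-w'\chi^2\|S\|^2 .\tag{8}$$

Here $w$ and $w'$ are the averages of $z_k$ and $z_k(1-z_k)$ over $k$ and $q^2$, with the SM weight $\sqrt\lambda(1-x)^2W_k$.

If $S=0$, the ratio equals $\|G\|^2$ for any form factors. For $S\ne0$ we assume the following shape conditions in the physical region:

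$$1-0.6u\le\frac{f_0}{f_+}\le1,\qquad1\le\frac{f_0(q^2)}{f_0(0)}\le2,\qquad\Big|\frac{f_T}{f_+}\Big|\le2 .\tag{9}$$

These are mild. The LCSR form factors used in Ref. [1] satisfy $1-0.3u\le f_0/f_+\le1$ and $1\le f_0(q^2)/f_0(0)<1.7$, and LCSR give $f_T/f_+$ close to one [16]. No normalization or $\eta$–$\eta'$ mixing angle enters Eq. (9).

With Table A1, all four hadronic transitions have

$$z\le0.62u,\qquad|\kappa|\le0.46,\qquad\rho\equiv\frac{M_-^2}{M_+^2}\le0.32,\qquad u_0\equiv\frac{m_l^2}{M_-^2}\le0.0135,\qquad\bar m^2\ge3.26\ \text{GeV}^2.\tag{10}$$

We first show that $w'\ge0$. From Eq. (6),

$$\sum_kW_kz_k(1-z_k)=\frac{3m_l^2}{2\bar m^2}\,\lambda f_+^2\left[\frac{(1-z)\Delta^2f_0^2}{\lambda f_+^2}+\kappa-\kappa^2\frac{z(1+2x)}{3}\right].\tag{11}$$

Since $\lambda/\Delta^2=(1-u)(1-\rho u)$, the first term in the bracket is at least $(1-au)^3/(1-u)$ with $a=0.62$. This function has its minimum at $u=(3a-1)/2a$, where it equals $\frac{27}{4}a(1-a)^2>0.60$.

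Also $z(1+2x)/3=(z+2m_l^2/\bar m^2)/3\le0.21$, so the other two terms add up to at least $-0.51$. The bracket is therefore positive at every $q^2$. Because $z_k\ge z_k(1-z_k)$, we have $w\ge w'\ge0$.

Next we bound $w$ from above. We have

$$\sum_kW_kz_k=\frac{3m_l^2}{2\bar m^2}\big(\kappa\lambda f_+^2+\Delta^2f_0^2\big),\qquad\sum_kW_k\ge\lambda f_+^2\ge\lambda f_0^2 .$$

It follows that

$$w\le\frac{3m_l^2}{2\bar m^2}\left[0.46+\frac{1}{\langle(1-u)(1-\rho u)\rangle}\right],\tag{12}$$

where $\langle\cdot\rangle$ is the average over $u$ with weight $\sqrt\lambda(1-x)^2f_0^2$.

As $\lambda$ decreases with $u$, we have $(u-0.7)\sqrt{\lambda(u)}\le(u-0.7)\sqrt{\lambda(0.7)}$. By Eq. (9), $\langle u-0.7\rangle$ is then at most a positive multiple of

$$4\int_{0.7}^1(u-0.7)\,du-\int_{u_0}^{0.7}(0.7-u)\Big(1-\frac{u_0}{u}\Big)^2du\le0.180-0.188<0 .\tag{13}$$

The second integral decreases with $u_0$, and we evaluated it at $u_0=0.0135$. Thus $\langle u\rangle\le0.7$.

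The function $(1-u)(1-\rho u)$ is convex and decreasing. By Jensen's inequality its average is at least $0.3(1-0.7\times0.32)>1/4.3$. Eq. (12) now gives

$$0\le w'\le w\le2.2\,m_l^2/\text{GeV}^2,\tag{14}$$

so $w<0.0246$ for muons and $w<5.8\times10^{-7}$ for electrons.

The measurements $\mathcal B(D_s^+\to\mu^+\nu)=(5.37\pm0.11)\times10^{-3}$ [17] and $\mathcal B(D^+\to\mu^+\nu)=(4.03\pm0.09)\times10^{-4}$ [18] compare with tree-level SM values of $5.33\times10^{-3}$ and $4.00\times10^{-4}$. They give $R\le1.06$ at $2\sigma$. The electron limits quoted in Ref. [1] give $R\le10^3$.

If $\|C_V\|\le C$, Eqs. (8) and (14) therefore imply

$$\frac{\mathcal B}{\mathcal B_{SM}}\le(1+C)^2+\begin{cases}1.48\times10^{-3},&l=\mu,\\0.58\times10^{-3},&l=e.\end{cases}\tag{15}$$

We have not assumed that $S$ is small. Eq. (15) also covers large scalar couplings whose effect on the leptonic rate cancels through interference.

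## 3. NP Models

It remains to bound $G$. We add one new multiplet of mass $M\ge1$ TeV, conserve baryon number, and match the semileptonic operators at tree level. Two kinds of neutral-current input are needed.

The first is $d_k\to d_j\nu\bar\nu$ with $j\ne k$, described by

$$\mathcal L=-\frac{2}{v^2}\,(N^{SM}_{jk}+N_{jk})_{\alpha\beta}\,(\bar d_j\gamma^\mu P_Ld_k)(\bar\nu_\alpha\gamma_\mu P_L\nu_\beta).\tag{16}$$

The rate is proportional to the squared Frobenius norm of the matrix in $\alpha,\beta$. For any phases, the triangle inequality gives

$$\|N_{jk}\|\le\|N_{jk}^{SM}\|\Big(1+\sqrt{\mathcal B_{max}/\mathcal B_{SM}}\Big)\le k_{jk},\tag{17}$$

with the values in Table 2. In this normalization $\mathcal B(K^+\to\pi^+\nu\bar\nu)=1.8\,\|N^{SM}_{ds}+N_{ds}\|^2$, and $\|N_{jb}^{SM}\|=\sqrt3\times7.9\times10^{-3}\,|V_{tb}V_{tj}|$ [19].

Table 2. Dineutrino inputs. $\mathcal B_{max}$ is the measurement plus $2\sigma$, or the 90% CL limit for $B^+\to\pi^+\nu\bar\nu$. The SM values are from Ref. [19].

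| $jk$ | Decay | $\mathcal B_{max}$ | $\mathcal B_{SM}$ | $\Vert N^{SM}\Vert$ | $k_{jk}$ |
|---|---|---|---|---|---|
| $ds$ | $K^+\to\pi^+\nu\bar\nu$ [20] | $1.34\times10^{-10}$ | $8.6\times10^{-11}$ | $6.9\times10^{-6}$ | $1.6\times10^{-5}$ |
| $db$ | $B^+\to\pi^+\nu\bar\nu$ [21] | $1.4\times10^{-5}$ | $1.2\times10^{-7}$ | $1.2\times10^{-4}$ | $1.5\times10^{-3}$ |
| $sb$ | $B^+\to K^+\nu\bar\nu$ [22] | $3.7\times10^{-5}$ | $5.0\times10^{-6}$ | $5.6\times10^{-4}$ | $2.2\times10^{-3}$ |

The second input is meson mixing. For the coefficient of $(\bar q_j\gamma^\mu P_Lq_k)^2$ at 1 TeV we use the limits of Ref. [23], rounded upwards:

$$|C_1^{D}|\le5.7\times10^{-7},\qquad|C_1^{B_d}|\le3.5\times10^{-6},\qquad|C_1^{B_s}|\le1.1\times10^{-4}\qquad(\text{TeV}^{-2}).\tag{18}$$

As usual, these are imposed on this operator by itself. The $D^0$ limit is conservative. With the lattice matrix element $0.0805\ \text{GeV}^4$ [24] and a running factor 0.76, it corresponds to $x_D\simeq1.2\%$, about three times the measured value. The dependence on $M$, including leading-order QCD running, will enter through

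$$r=\frac{1\ \text{TeV}}{M}\left[\frac{\alpha_s(1\ \text{TeV})}{\alpha_s(M)}\right]^{1/7}\le1 .\tag{19}$$

Finally, let $X$ be any Hermitian matrix in the down-quark mass basis, and let $X_{uc}=\sum_{jk}V_{uj}X_{jk}V_{ck}^*$. Separating diagonal and off-diagonal terms gives

$$\big|V_{ud}V_{cd}^*X_{dd}+V_{us}V_{cs}^*X_{ss}+V_{ub}V_{cb}^*X_{bb}\big|\le|X_{uc}|+\Omega,\tag{20}$$

$$\Omega=|X_{ds}|+0.042|X_{db}|+0.0131|X_{sb}| .$$

The first two CKM products in Eq. (20) have modulus between 0.219 and 0.220. The third is below $1.6\times10^{-4}$.

### 3.1 $W'$ Model

The gauge-invariant form of the left-handed $W'$ interaction of Ref. [1] is that of an $SU(2)_L$ triplet,

$$\mathcal L=\tfrac12W_\mu'^a\big(\bar Q\,\epsilon^q\gamma^\mu\tau^aQ+\bar L\,\epsilon^l\gamma^\mu\tau^aL\big),\qquad Q_j=\big((V^\dagger u)_j,\,d_j\big)^T.\tag{21}$$

The Hermitian matrices $\epsilon^q,\epsilon^l$ are arbitrary, except that their eigenvalues are at most $\sqrt{4\pi}$ in modulus. As in Ref. [1], there is no $W$–$W'$ mixing.

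Put $h=v\epsilon^q/2M$ and $\beta=v\epsilon^l/2M$. Their operator norms are at most $0.44\ \text{TeV}/M$. Let $\beta_l$ be the $l$-th column of $\beta$. Integrating out the triplet gives $S=T=0$ and, for a general transition $u_i\to d_jl^+\nu$,

$$G^{ij}=n\,e_l+\frac{(Vh)^*_{ij}}{V^*_{ij}}\,\beta_l,\qquad N_{jk}=-\tfrac12h_{jk}\,\beta,\qquad|C_1^{jk}|=\frac{|h_{jk}|^2}{2v^2}.\tag{22}$$

The constant $n$ accounts for the $W'$ contribution to muon decay. It is common to all quark transitions, and its value is not needed.

Take $X=\|\beta_l\|\,h$. Eq. (17) gives $|X_{ds}|\le2k_{ds}=3.2\times10^{-5}$. Eq. (18) and $r\le1$ give

$$|X_{uc}|\le1.16\times10^{-4},\qquad|X_{db}|\le2.9\times10^{-4},\qquad|X_{sb}|\le1.62\times10^{-3}.\tag{23}$$

Hence $\Omega\le6.6\times10^{-5}$. The norm bounds also give $|X_{bb}-X_{ss}|\le0.39$. By CKM unitarity we may subtract $X_{ss}$ from all diagonal entries in Eq. (20), so that

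$$|X_{dd}-X_{ss}|\le\frac{(1.16+0.66+0.63)\times10^{-4}}{0.219}\le1.12\times10^{-3}.\tag{24}$$

The ratio $(VX)_{ij}/V_{ij}$ differs from $X_{jj}$ by at most $\sum_{k\ne j}|V_{ik}X_{kj}/V_{ij}|$. For $ij=ud,\,us,\,cd,\,cs$ this is at most $(0.1,\,1.7,\,2.0,\,0.8)\times10^{-4}$. For each lepton flavour, Eq. (22) then gives

$$\|G^{cd}-G^{ud}\|\le2.1\times10^{-4},\qquad\|G^{cs}-G^{us}\|\le2.5\times10^{-4},\qquad\|G^{us}-G^{ud}\|\le1.3\times10^{-3}.\tag{25}$$

The charm couplings are thus tied to the well-measured light-quark couplings.

Superallowed $\beta$ decays give $|V_{ud}|\,\|G_e^{ud}\|=0.97367(32)$, and $K_{e3}$ decays give $|V_{us}|\,\|G_e^{us}\|<0.225$ [25]. At $2\sigma$ the sum of their squares is below $0.99991$, which is less than $1-|V_{ub}|^2$. By convexity,

$$p\,\|G_e^{ud}\|+(1-p)\,\|G_e^{us}\|\le1,\qquad p=\frac{|V_{ud}|^2}{1-|V_{ub}|^2}=0.949.$$

The last inequality in Eq. (25) then yields $\|G_e^{ud}\|\le1.00007$ and $\|G_e^{us}\|\le1.00124$.

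Leptonic pion and kaon decays give $\|G_\mu^{ud}\|/\|G_e^{ud}\|=1.0010(9)$ and $\|G_\mu^{us}\|/\|G_e^{us}\|=0.9978(18)$ [26]. Taking the upper $2\sigma$ values and using Eq. (25) again,

$$\|G_e^{cs}\|\le1.00149,\qquad\|G_\mu^{cs}\|\le1.00290,\qquad\|G_e^{cd}\|\le1.00028,\qquad\|G_\mu^{cd}\|\le1.00309 .\tag{26}$$

Since $S=0$, the squares of these numbers bound $\mathcal B/\mathcal B_{SM}$ for any form factors.

### 3.2 Scalar Leptoquark Model

Three scalar LQs mediate charged currents with left-handed neutrinos: $S_1(\bar3,1,1/3)$, $S_3(\bar3,3,1/3)$ and $R_2(3,2,7/6)$ [27]. The LQ of Ref. [1] is $S_1$, with

$$\mathcal L=\bar Q^c\lambda^Li\tau_2L\,S_1+\bar u_R^c\lambda^Rl_R\,S_1+h.c.\tag{27}$$

We let $\lambda^L$ and $\lambda^R$ be arbitrary complex $3\times3$ matrices. Define vectors in lepton-flavour space by

$$a_{j\alpha}=\frac{v\lambda^L_{j\alpha}}{2M}\quad(j=d,s,b),\qquad b_i=\sum_jV_{ij}^*a_j\quad(i=u,c,t),$$

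and set $X_{jk}=\sum_\alpha a_{j\alpha}^*a_{k\alpha}$. The known tree-level and box matching conditions [27, 28] become

$$C_{V,\alpha}^{cq}=\frac{b_{cl}\,a_{q\alpha}^*}{V_{cq}^*},\qquad S=-4T,\qquad\|N_{jk}\|=\|a_j\|\|a_k\|,\qquad|C_1^D|=\frac{M^2|X_{uc}|^2}{8\pi^2v^4}.\tag{28}$$

The matrix $\lambda^R$ enters the charm decays only through $S$ and $T$, which Eq. (15) already covers.

The dineutrino rates bound products of norms, so they cannot be evaded by giving different quarks different lepton partners. For $j\ne k$,

$$|X_{jk}|\le\sqrt{X_{jj}X_{kk}}=\|a_j\|\|a_k\|\le k_{jk}.\tag{29}$$

Expanding $b_c$ in Eq. (28) then gives

$$\|C_V^{cs}\|\le X_{ss}+0.231k_{ds}+0.043k_{sb}\le X_{ss}+1.0\times10^{-4},$$

$$\|C_V^{cd}\|\le X_{dd}+4.33k_{ds}+0.186k_{db}\le X_{dd}+3.5\times10^{-4}.\tag{30}$$

By Eq. (29), the smaller of $X_{dd}$ and $X_{ss}$ is at most $k_{ds}$. Therefore

$$\|C_V^{cs}\|\le1.2\times10^{-4}\qquad\text{or}\qquad\|C_V^{cd}\|\le3.7\times10^{-4}.\tag{31}$$

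This alternative uses tree-level processes only and does not depend on $M$.

The larger entry, $Y=\max(X_{dd},X_{ss})$, is bounded by $D^0$ mixing. Eqs. (18) and (28) give $|X_{uc}|\le4.1\times10^{-4}\,r$. Eq. (29) gives $\Omega\le1.08\times10^{-4}$. It also bounds the smaller light entry by $k_{ds}^2/Y$ and $X_{bb}$ by $k_{sb}^2/Y$. Eq. (20) becomes

$$0.219\,Y\le4.1\times10^{-4}\,r+1.08\times10^{-4}+\frac{8.4\times10^{-10}}{Y}.\tag{32}$$

Either $Y<5\times10^{-4}$, or the last term is below $2\times10^{-6}$. In both cases $Y\le(1.88r+0.51)\times10^{-3}$. With Eq. (30),

$$\|C_V^{cs}\|\le(1.88r+0.61)\times10^{-3},\qquad\|C_V^{cd}\|\le(1.88r+0.86)\times10^{-3}.\tag{33}$$

The other two LQs need no further work.

For $S_3$, the sign of $C_V$ is reversed, $\|N_{jk}\|$ is unchanged, $C_1^D$ is five times larger, and $S=T=0$ [28]. Eq. (33) holds with $r$ replaced by $r/\sqrt5$, and $\mathcal B/\mathcal B_{SM}=\|G\|^2$.

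For $R_2$, one has $C_V=0$ and $S=4T$ [27]. Eq. (15) applies with $C=0$, and no neutral-current input is needed.

## 4. Numerical Analysis

Table 3 follows by substitution in Eqs. (15), (26) and (33). Each entry applies to both $\eta$ and $\eta'$. Entries without a stated mass hold for all $M\ge1$ TeV. In every case,

$$\boxed{\ \mathcal B(D_{(s)}^+\to\eta^{(\prime)}l^+\nu)\le1.007\ \mathcal B(D_{(s)}^+\to\eta^{(\prime)}l^+\nu)_{SM}.\ }\tag{34}$$

Table 3. Upper limits on $\mathcal B/\mathcal B_{SM}-1$, in percent.

| Model | $D_s^+$, $\mu$ | $D_s^+$, $e$ | $D^+$, $\mu$ | $D^+$, $e$ |
|---|---|---|---|---|
| $W'$ | 0.59 | 0.30 | 0.62 | 0.06 |
| $S_1$ | 0.65 | 0.56 | 0.70 | 0.61 |
| $S_1$, $M=5$ TeV | 0.35 | 0.26 | 0.40 | 0.31 |
| $S_3$ | 0.30 | 0.30 | 0.35 | 0.35 |
| $R_2$ | 0.15 | 0.06 | 0.15 | 0.06 |
| Drell–Yan limit on $C_V$ [9] | 1.6 | 1.2 | 2.4 | 1.7 |

The last row converts the 95% CL limits $C_V\le(0.78,\,0.59,\,1.2,\,0.86)\times10^{-2}$ of Ref. [9] into rates. Those limits apply to any sufficiently heavy mediator, with one real coefficient varied at a time. Ours apply to the four mediators considered here, with all couplings present together.

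Even the weakest of our limits are 2.1–3.4 times stronger. For $S_1$ at 5 TeV, where the contact approximation behind the Drell–Yan limits is more reliable, the gain is a factor of 4.5–6. Charm data alone are less restrictive: the $D^0\to K^-\mu^+\nu$ measurement and the two most precise lattice predictions listed in Ref. [8] allow 1.6% and 3.5% at $2\sigma$.

The $S_1$ limits cannot be improved much with the inputs used for them. Take $M=1$ TeV and a single non-zero coupling, $\lambda^L_{sl}$ or $\lambda^L_{dl}$, with $Y=1.85\times10^{-3}$. All three $N_{jk}$ vanish, Eq. (18) is satisfied, and the corresponding rates rise by 0.37%. Each entry in the $S_1$ row is therefore within a factor of two of the best possible.

The fitted points of Ref. [1] lie well outside these limits. Its muonic LQ couplings correspond to $|C_V^{cs}|=0.066$ and $|C_V^{cd}|=0.053$. To see what this requires, put $\Pi=\|a_d\|\|a_s\|$ in place of $k_{ds}$ in Eq. (30). This gives

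$$X_{ss}\ge0.065-0.231\,\Pi,\qquad X_{dd}\ge0.052-4.33\,\Pi.$$

Since $X_{dd}X_{ss}=\Pi^2$, these force $\Pi>0.01$. The predicted $\mathcal B(K^+\to\pi^+\nu\bar\nu)$ then exceeds $10^{-4}$, a million times the measured value [20].

Table 4 shows that no allowed choice of couplings reduces any pull by more than $0.05\sigma$.

Table 4. Pulls, in units of $\sigma$, for the inputs of Table 1. The last column rescales the SM value and its error by 1.007.

| Decay | SM | LQ fit [1] | Lower limit from Eq. (34) |
|---|---|---|---|
| $D_s^+\to\eta\mu^+\nu$ | 2.18 | 1.1 | 2.13 |
| $D_s^+\to\eta'\mu^+\nu$ | 1.87 | 0.8 | 1.83 |
| $D_s^+\to\eta e^+\nu$ | 1.94 | 1.5 | 1.90 |
| $D_s^+\to\eta' e^+\nu$ | 0.79 | 0.6 | 0.77 |
| $D^+\to\eta\mu^+\nu$ | 1.56 | 0.9 | 1.52 |
| $D^+\to\eta e^+\nu$ | 2.00 | 0.9 | 1.96 |
| $D^+\to\eta' e^+\nu$ | 1.89 | 1.5 | 1.87 |

The limits follow from the stated input intervals and do not carry a single confidence level. They also rely on Eq. (18) holding for the left-handed operator alone. For $S_1$, couplings to $u_R$ could be tuned to cancel it. If $|C_1^D|$ exceeded its limit by a factor $F$ in this way, $r$ would be replaced by $\sqrt F\,r$ in Eq. (33), and reaching $C_V^{cs}=0.066$ would need $F>10^3$.

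Eq. (31) is unaffected by such a tuning. Together with Eq. (15), it limits either all the $D_s^+$ modes to 0.18% or all the $D^+$ modes to 0.23%.

For $W'$ and $S_3$, the forward-backward and lepton polarization asymmetries keep their SM values, because $S=T=0$. For $S_1$ and $R_2$ we have bounded only enhancements of the rates, and we make no claim about deficits or asymmetries.

## 5. Conclusion

We have bounded the enhancement of $D_{(s)}^+\to\eta^{(\prime)}l^+\nu$ decays by a left-handed $W'$ and by each scalar leptoquark that can mediate them, allowing general complex flavour couplings. The sum rule in Eq. (8) transfers the precision of leptonic decays to the scalar and tensor contributions, using only mild conditions on form factor shapes. Gauge invariance ties the vector contribution to rare decays, meson mixing and light-quark decays. For masses of at least 1 TeV, the enhancement is at most 0.7%, compared with the 3–14% of Ref. [1] and the 1.2–2.4% allowed by Drell–Yan limits.

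Within these models the excess in Table 1 must come from the hadronic input or from the measurements, in line with the recent LCSR result of Ref. [4]. A future excess above 0.7%, established with precise form factors, would exclude all four mediators as its sole source. It would point to something outside our assumptions, such as right-handed currents, light sterile neutrinos, vector leptoquarks or several mediators acting together.

## Appendix

Table A1. Kinematic constants, with $m_c=1.10$ GeV, $m_s=93.5$ MeV and $m_d=4.7$ MeV at 2 GeV [29].

| Transition | $\bar m^2$ (GeV$^2$) | $M_-^2/\bar m^2$ | $(m_c-m_q)/M_+$ | $\rho$ | $m_\mu^2/M_-^2$ |
|---|---|---|---|---|---|
| $D_s^+\to\eta$ | 3.267 | 0.618 | 0.400 | 0.319 | 0.0055 |
| $D_s^+\to\eta'$ | 3.267 | 0.313 | 0.344 | 0.119 | 0.0109 |
| $D^+\to\eta$ | 3.466 | 0.504 | 0.453 | 0.299 | 0.0064 |
| $D^+\to\eta'$ | 3.466 | 0.240 | 0.387 | 0.104 | 0.0134 |

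Table A2. Other inputs [17, 29].

| Parameter | Value |
|---|---|
| $v$ | 246.22 GeV |
| $m_{D^+},\ m_{D_s}$ | 1869.66, 1968.35 MeV |
| $m_\eta,\ m_{\eta'}$ | 547.86, 957.78 MeV |
| $m_\mu,\ m_e$ | 105.66, 0.511 MeV |
| $f_D,\ f_{D_s}$ | 212.0, 249.9 MeV |
| $\tau_{D^+},\ \tau_{D_s}$ | 1.033, 0.5012 ps |
| Moduli of $V_{ud},V_{us},V_{ub}$ | 0.97435, 0.22501, 0.00373 |
| Moduli of $V_{cd},V_{cs},V_{cb}$ | 0.22487, 0.97349, 0.0418 |
| Moduli of $V_{td},V_{ts}$ | 0.0086, 0.0411 |
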